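\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\dgcb}{\operatorname{dg}_{cb}}
\newcommand{\dgmn}{\operatorname{dg}_{mn}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Operator Algebras with Finite Global Dimension}
\author{Claude}
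\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the completely bounded global dimension of every separable unital $C^*$-algebra; the only values are $0$, $2$ and~$\infty$. No unital $C^*$-algebra, separable or not, has dimension one. The lower bounds are obtained for general operator algebras and also hold for Banach modules. In particular, $C[0,1]$ and the disc algebra have infinite global dimension as Banach algebras.
\end{abstract}

\maketitle

\section{Introduction}

The operator modules over an operator algebra $A$ form an exact category whose admissible sequences are those that split as sequences of operator spaces. Its global dimension is the \emph{completely bounded global dimension} $\dgcb A$. The associated relative cohomology was studied by Paulsen~\cite{Pau} and Aristov~\cite{Ar02}. Mathieu and Rosbotham proved that a unital operator algebra satisfies $\dgcb A=0$ if and only if it is classically semisimple, that is, a finite direct sum of full matrix algebras \cite[Theorem~5.3]{MR}.

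Much of what is known about positive values concerns the older invariant $\dg A$, which is defined by Banach modules. Helemskii's global dimension theorem says that $\dg A\ge2$ for every commutative Banach algebra with infinite spectrum; see~\cite{Hel}. The same bound was obtained by Lykova for infinite-dimensional CCR algebras~\cite{Lyk}, and by Aristov for several classes of separable $C^*$-algebras, among them the non-unital ones~\cite{Ar95}. If $\Omega$ is an infinite compact metrisable space and one of its derived sets of finite order is empty, then $\dg C(\Omega)=2$; see Tabaldyev~\cite{Tab}. In the operator space setting, Volosova~\cite{Vol} showed that the larger of the left and the right global dimension of a commutative algebra with infinite spectrum exceeds one. To our knowledge, neither theory had excluded the value one for all $C^*$-algebras or determined the dimension of $C[0,1]$.

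In this paper we show that, for a unital $C^*$-algebra, $\dgcb A\le1$ already forces classical semisimplicity, and we determine the dimension completely in the separable case. Say that $A$ has \emph{finite height} if it has a finite composition series whose factors are $c_0$-sums of algebras of compact operators. Our main Theorem~\ref{thm:main} states that, for a separable unital $C^*$-algebra,
\[
\dgcb A=\begin{cases}
0&\text{if $A$ is finite dimensional,}\\
2&\text{if $A$ is infinite dimensional and of finite height,}\\
\infty&\text{otherwise.}
\end{cases}
\]
The lower bounds need neither separability nor an involution. They come from the peripheral spectra of power bounded elements, and they are valid for matrix normed modules and for Banach modules too. Thus $\dg A\ge2$ for every infinite-dimensional $C^*$-algebra, and $\dg C[0,1]=\infty$. We do not classify the non-selfadjoint operator algebras of dimension one; see Remark~\ref{rem:limits}.

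The bound $2$ comes, as in Helemskii's theorem, from two iterated limits that fail to agree. Infinite dimension comes from shifting dimensions through dual modules, a device used by Sheinberg for amenable group algebras~\cite{She}. The new point is that the bar complex of the extended Haagerup tensor product over a diffuse measure space consists of dual modules, and that a cocycle on $A$ can be transferred to this complex along a tree of representations.

Section~\ref{sec:term} fixes the terminology and translates finite dimension into the existence of a cocycle. In Section~\ref{sec:eigen} we introduce the representations on which this cocycle is evaluated. Sections~\ref{sec:one} and~\ref{sec:inf} contain the two lower bounds. In Section~\ref{sec:main} we prove the main theorem and its analogue for uniform algebras, and we show that separability is needed. There we also answer, in the negative, the question raised at the end of~\cite{MR} whether there are enough relatively injective operator modules.

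\section{Terminology, Notation and Conventions}\label{sec:term}

\subsection{Relative homological algebra}
Throughout, $A$ is a unital operator algebra and all modules are unital. Our reference for operator spaces and operator modules is~\cite{BLM}. We write $\otimes_h$ for the Haagerup tensor product and $K_c$ for a Hilbert space $K$ with its column structure. We use left modules. The results for right modules follow by passing to the opposite algebra, which preserves all our hypotheses.

A short exact sequence of operator modules is \emph{admissible} if it is split by completely bounded linear maps. This is the exact structure $\mathcal{E}x_{rel}$ of~\cite{MR}. It has enough projectives, namely the retracts of the modules $A\otimes_hE$ with $E$ an operator space \cite[Proposition~5.2]{MR}. We define $\dgcb A$ as the supremum of the projective dimensions of all operator modules. Both projective and injective resolutions are considered in \cite[Section~4]{MR}; the injective version is dealt with in Proposition~\ref{prop:inj}.

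Replacing $\otimes_h$ by the operator space projective tensor product gives the global dimension $\dgmn A$ for matrix normed modules. The Banach space projective tensor product, with bounded maps, gives $\dg A$. Every operator module is an object of all three categories.

For an operator module $X$ put $P_{-1}=X$ and
\[
P_k=A\otimes_h\dots\otimes_hA\otimes_hX\qquad(k+1\text{ copies of }A).
\]
For $0\le i\le k$, let $d_i\colon P_k\to P_{k-1}$ multiply the factors in positions $i$ and $i+1$, counted from~$0$. With $d=\sum_i(-1)^id_i$ this is the bar resolution of~$X$. A \emph{$k$-cochain} with values in a module $Y$ is a bounded $k$-linear map $c\colon A^k\to B(X,Y)$, and its coboundary is
\begin{equation}\label{eq:delta}
\begin{split}
\delta c(a_1,\dots,a_{k+1})\zeta={}&a_1c(a_2,\dots,a_{k+1})\zeta+\sum_{i=1}^k(-1)^ic(a_1,\dots,a_ia_{i+1},\dots,a_{k+1})\zeta\\
&+(-1)^{k+1}c(a_1,\dots,a_k)(a_{k+1}\zeta).
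\end{split}
\end{equation}
The cochains $u_k(a_1,\dots,a_k)\zeta=1\otimes a_1\otimes\dots\otimes a_k\otimes\zeta\in P_k$ satisfy $du_k=\delta u_{k-1}$ for $k\ge1$.

The following lemma is all that the lower bounds use about finite dimension.

\begin{lem}\label{lem:cocycle}
Let $n\ge1$. Suppose the operator module $X$ has projective dimension at most $n$ in one of the three categories. Then there is an $n$-cochain $c$ with values in $P_n$ such that $\delta c=0$ and $dc=du_n$.
\end{lem}

\begin{proof}
Let $P'_k$ and $u'_k$ be formed with the tensor product of the category in question, and let $\kappa\colon P'_k\to P_k$ be the canonical contractive chain map. The $n$-th syzygy $d(P'_n)$ is projective. Hence the admissible epimorphism $d\colon P'_n\to d(P'_n)$ has a section $\rho$ which is a module map. Since $du'_n=\delta u'_{n-1}$ is a cocycle, $c=\kappa\rho\,du'_n$ has the required properties.
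\end{proof}

\subsection{Spectra and composition series}
The $k$-th derived set of a compact space $\Omega$ is denoted by $\Omega^{(k)}$, with $\Omega^{(0)}=\Omega$. An element $b\in A$ is \emph{$M$-power bounded} if $\norm{b^k}\le M$ for all $k\ge0$. Its \emph{peripheral spectrum} is $\Sigma(b)=\sigma(b)\cap\TT$.

\begin{definition}
A $C^*$-algebra $A$ has \emph{finite height} if there are closed ideals
\begin{equation}\label{eq:series}
0=I_0\subseteq I_1\subseteq\dots\subseteq I_h=A
\end{equation}
such that each factor $I_k/I_{k-1}$ is a $c_0$-sum of algebras $\mathcal K(H)$ of all compact operators on Hilbert spaces of arbitrary dimension.
\end{definition}

For example, $C(\Omega)$ has finite height precisely when $\Omega^{(h)}=\emptyset$ for some $h\in\NN$. We shall use the standard fact that every infinite-dimensional $C^*$-algebra contains a selfadjoint element with infinite spectrum.

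\section{Spaces of Eigenvectors}\label{sec:eigen}

Let $\fA$ be a unital $C^*$-algebra generated by a unital completely isometric copy of~$A$. Fix an infinite-dimensional Hilbert space $K$ whose dimension is at least the density character of $\fA$, and a unit vector $e\in K$. Let $\cR$ be the set of unital $*$-representations of $\fA$ on $K$, with the topology of pointwise strong convergence.

\begin{definition}
Let $b\in A$ be $M$-power bounded. We denote by $R=R(b)$ the set of all pairs $x=(\pi_x,\eta_x)\in\cR\times K$ such that, for some $\lambda_x\in\TT$,
\[
\pi_x(b)e=\lambda_xe,\qquad \pi_x(b)^*\eta_x=\bar\lambda_x\eta_x,\qquad\langle e,\eta_x\rangle=1,\qquad\norm{\eta_x}\le M .
\]
It carries the product topology, with the norm topology on $K$. Put $R_0=R$, and let $R_{k+1}$ consist of those $x\in R$ for which the continuous function $\lambda$ takes infinitely many values on $O\cap R_k$ for every neighbourhood $O$ of~$x$.
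\end{definition}

\begin{lem}\label{lem:lift}
If $\Sigma(b)^{(k)}\ne\emptyset$, then $R_k\neq\emptyset$.
\end{lem}

\begin{proof}
Let $\mu\in\Sigma(b)$. As $\mu$ is a boundary point of $\sigma(b)$, the element $b-\mu$ is a two-sided topological divisor of zero. So it is not left invertible in $\fA$, and some state annihilates $(b-\mu)^*(b-\mu)$. A multiple of its GNS representation yields $\pi\in\cR$ with $\pi(b)e=\mu e$. If $\eta$ is a weak cluster point of the vectors $N^{-1}\sum_{l<N}\mu^l\pi(b^l)^*e$, then $x=(\pi,\eta)\in R$ and $\lambda_x=\mu$.

For $x\in R$, let $V_x\colon\CC^2\to K$ send the standard basis to $e,\eta_x$, and put $\omega_x=V_x^*\pi_x(\cdot)V_x$. The number $\lambda_x$ can be read off from $\omega_x$, and the conditions defining $R$ are closed conditions on this completely positive map. By Stinespring's theorem, $Q=\{\omega_x:x\in R\}$ is therefore compact in the topology of pointwise convergence. Define $Q_k\subseteq Q$ in the same way as $R_k$.

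We have $\lambda(Q_k)\supseteq\Sigma(b)^{(k)}$ by induction on~$k$. Indeed, a point of $\Sigma(b)^{(k+1)}$ is the limit of distinct points of $\Sigma(b)^{(k)}$, and any cluster point of lifts of these to $Q_k$ lies in $Q_{k+1}$. It now suffices to show that $x\mapsto\omega_x$ is open, because then, by induction again, $\omega_x\in Q_k$ implies $x\in R_k$.

Openness is a variant of a result of Fell~\cite{Fell}. Let $\omega_{x_i}\to\omega_x$, and put $\sigma_i=\pi_{x_i}\oplus\pi_x$. The vectors
\[
\zeta=\pi_x(a')e+\pi_x(a'')\eta_x+\zeta',\qquad a',a''\in\fA,\quad\zeta'\perp\pi_x(\fA)e+\pi_x(\fA)\eta_x,
\]
are dense in $K$. With such an expression associate $\zeta^i=(\pi_{x_i}(a')e+\pi_{x_i}(a'')\eta_{x_i})\oplus\zeta'$. Take finitely many $\zeta$, including $e$ and $\eta_x$, and finitely many $a\in\fA$, including~$1$. The Gram matrix of the vectors $\sigma_i(a)\zeta^i$ converges to that of the vectors $\pi_x(a)\zeta$. The Gram--Schmidt process, started at $e$, gives unitaries $W_i\colon K\oplus K\to K$ with $W_i(e\oplus0)=e$ and $W_i\sigma_i(a)\zeta^i\to\pi_x(a)\zeta$. The points $(W_i\sigma_i(\cdot)W_i^*,W_i(\eta_{x_i}\oplus0))$ of $R$ lie over $\omega_{x_i}$. They eventually belong to any basic neighbourhood of $x$ determined by the chosen $a$ and $\zeta$. Hence the map is open.
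\end{proof}

Let $X$ be an operator module and $x\in R$. A \emph{coordinate of type $x$} is a completely contractive module map $q\colon X\to K_c$, where $A$ acts on $K$ through $\pi_x$. For $w_0,\dots,w_k\in R$, the formula
\[
[a_0\otimes\dots\otimes a_k\otimes\zeta](w_0,\dots,w_k;q)=\langle\pi_{w_0}(a_0)\cdots\pi_{w_k}(a_k)q(\zeta),\eta_{w_0}\rangle
\]
defines a functional $p\mapsto[p](w_0,\dots,w_k;q)$ on $P_k$ of norm at most~$M$. The function $[p]$ is jointly continuous in $w_0,\dots,w_k$, since this is so for elementary tensors. Moreover $[bp]=\lambda_{w_0}[p]$ and, for $k\ge1$,
\begin{equation}\label{eq:faces}
[d_ip](w_0,\dots,w_{k-1};q)=\begin{cases}
[p](w_0,\dots,w_i,w_i,\dots,w_{k-1};q)&\text{if }i<k,\\
[p](w_0,\dots,w_{k-1},x;q)&\text{if }i=k.
\end{cases}
\end{equation}

\section{Excluding Global Dimension One}\label{sec:one}

Since $A$ need not be separable, we require a version of Phillips' lemma for nets. Its proof adapts Kupka's argument for Rosenthal's lemma~\cite{Kup}. Let $\Lambda$ be a directed set and $J$ the set of non-empty finite words with letters in $\Lambda$. Write $\ell(j)$ for the last letter of $j\in J$. We direct $J$ by comparing last letters, and $1_j$ denotes the indicator function of $\{j\}$.

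\begin{lem}\label{lem:phillips}
Let $\mu_j\colon\ell_\infty(J)\to\CC^m$, $j\in J$, be uniformly bounded linear maps such that $\lim_j\mu_j(f)=0$ for every $f$. Then $\liminf_j\norm{\mu_j(1_j)}=0$.
\end{lem}

\begin{proof}
Suppose that $\norm{\mu_j(1_j)}\ge2\varepsilon>0$ for all sufficiently late $j$. Let $\nu_j$ be the variation of the finitely additive measure $S\mapsto\mu_j(1_S)$; the numbers $\nu_j(J)$ are bounded. For a possibly empty word $v$, let $J_v$ be the set of its proper extensions. We reach a contradiction by proving the following for all $r\ge0$: for every word $v$ and every $i\in\Lambda$, there is $j\in J_v$ with $\ell(j)\ge i$ and $\nu_j(J_v)\ge r\varepsilon$.

This is clear for $r=0$. Assume it for $r$ and fix $v$. For each $i\in\Lambda$ choose $j_i\in J_{vi}$ with $\ell(j_i)\ge i$ and $\nu_{j_i}(J_{vi})\ge r\varepsilon$, and put $S=\{j_i:i\in\Lambda\}$. For all sufficiently late $i$ we have $\norm{\mu_{j_i}(1_S)}\le\varepsilon$, and hence $\nu_{j_i}(S\setminus\{j_i\})\ge\varepsilon$. The sets $S\setminus\{j_i\}$ and $J_{vi}$ are disjoint subsets of $J_v$. Thus $\nu_{j_i}(J_v)\ge(r+1)\varepsilon$.
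\end{proof}

\begin{theorem}\label{thm:two}
Suppose the unital operator algebra $A$ contains a power bounded element with infinite peripheral spectrum. Then $\dgcb A$, $\dgmn A$ and $\dg A$ are all at least~$2$.
\end{theorem}

\begin{proof}
Let $b$ be $M$-power bounded with $\Sigma(b)$ infinite. By Lemma~\ref{lem:lift} there is a net $(x_i)_{i\in\Lambda}$ in $R$ converging to a point $o$, with $\lambda_{x_i}\ne\lambda_o$ for all~$i$. For $j\in J$ put $x_j=x_{\ell(j)}$, $\pi_j=\pi_{x_j}$ and $\lambda_j=\lambda_{x_j}$. Let $A$ act on the $j$-th entry of $\ell_\infty(J;K_c)$ through $\pi_j$. Then
\begin{equation}\label{eq:X}
X=\bigl\{\zeta\in\ell_\infty(J;K_c):\ \lim_j\norm{(\pi_o(a)-\pi_j(a))\zeta_j}=0\text{ for all }a\in A\bigr\}
\end{equation}
is a closed submodule, as $\pi_o$ and the $\pi_j$ are multiplicative. It contains $fe=(f(j)e)_j$ for each $f\in\ell_\infty(J)$. Evaluation at $j$ is a coordinate of type $x_j$, which we denote by~$j$. Put $\zeta^j=1_je$, so that $b\zeta^j=\lambda_j\zeta^j$.

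Suppose that Lemma~\ref{lem:cocycle} provides a cocycle $c$ for $X$ with $n=1$. For $p\in P_1$ and $w\in R$ set
\[
\Theta p(w,j)=[p](w,o;j)-[p](w,x_j;j),
\]
and, whenever $\lambda_w\ne\lambda_j$, set
\[
G(w,j)=\frac{\Theta(c(b)\zeta^j)(w,j)}{\lambda_w-\lambda_j}.
\]

By \eqref{eq:faces} we have $\Theta p(o,j)=[dp](o;j)$. Since $dc(b)\zeta^j=b\otimes\zeta^j-1\otimes b\zeta^j$, it follows that $G(o,j)=1$. So $G(w,j)\to1$ as $w\to o$, for each fixed~$j$.

On the other hand, $\lim_j\Theta p(w,j)=0$ for all $p$ and $w$; for elementary tensors this is the definition of $X$. Given finitely many $w$ with $\lambda_w\neq\lambda_o$, apply Lemma~\ref{lem:phillips} to the maps $f\mapsto\bigl(\Theta(c(b)(fe))(w,j)\bigr)_w$. It yields arbitrarily late $j$ for which all the numbers $G(w,j)$ are as small as we please. We can therefore choose $j_1,w_1,j_2,w_2,\dots$ in turn, with the $w_n$ taken from the net, such that the numbers $\lambda_o,\lambda_{j_m},\lambda_{w_n}$ are all distinct and
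\begin{equation}\label{eq:triangle}
|G(w_n,j_m)|<1/m\quad(n<m),\qquad|G(w_n,j_m)-1|<1/n\quad(n\ge m).
\end{equation}

Let $\Gamma(L)$ be the set of matrices $(\langle\xi_m,\xi'_n\rangle)_{n,m}$, where the vectors lie in a Hilbert space and $\sup\norm{\xi_m}\cdot\sup\norm{\xi'_n}\le L$. This set is convex, closed under entrywise limits, and invariant under multiplying rows and columns by scalars of modulus at most one. Suppose $p=\alpha_0\odot\alpha_1\odot\zeta$ is a product of finite matrices of norm at most one, as in the definition of the Haagerup norm. Then
\[
\Theta p(w,j)=\bigl\langle(\pi_o(\alpha_1)-\pi_j(\alpha_1))\zeta_j,\ \pi_w(\alpha_0)^*\eta_w\bigr\rangle .
\]
Hence $(\Theta p(w_n,j_m))\in\Gamma(2M\norm p)$ for all $p\in P_1$. Apply this to $p=c(b^k)\sum_{m\le N}\varepsilon_m\zeta^{j_m}$ with signs $\varepsilon_m$, multiply the $m$-th column by $\varepsilon_m$ (by $0$ if $m>N$), average over the signs, and let $N\to\infty$. We find that the matrix with entries
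\[
\Theta(c(b^k)\zeta^{j_m})(w_n,j_m)=(\lambda_{w_n}^k-\lambda_{j_m}^k)\,G(w_n,j_m)
\]
belongs to $\Gamma(2M^2\norm c)$. The equality holds because $c(b^k)\zeta=\sum_{l<k}b^lc(b)b^{k-1-l}\zeta$.

Now multiply the $n$-th row by $\bar\lambda_{w_n}^k$ and take the Ces\`aro limit in $k$. This gives $G(w_n,j_m)=\langle\xi_m,\xi'_n\rangle$ for two bounded sequences in a Hilbert space. Along weakly convergent subsequences the two iterated limits agree, whereas by \eqref{eq:triangle} they are $0$ and~$1$. This contradiction completes the proof.
\end{proof}

\section{Modules of Infinite Dimension}\label{sec:inf}

\subsection{A complex over the Cantor set}
Let $D=\{0,1\}^{\NN}$ with the uniform product measure. We write $t|j$ for the word formed by the first $j$ digits of $t\in D$. Let $E_j$ be the conditional expectation onto the functions of the first $j$ digits of each variable; these are the \emph{step functions of level~$j$}.

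For $k\ge0$, let $N_k\subseteq L^2(D^{k+2})$ consist of the functions
\begin{equation}\label{eq:fact}
F(t_0,\dots,t_k,z)=\alpha_0(t_0)\alpha_1(t_1)\cdots\alpha_k(t_k)\xi(z).
\end{equation}
Here $\xi\in L^2(D;\ell_2)$, while $\alpha_0\colon D\to B(\ell_2,\CC)$ and $\alpha_1,\dots,\alpha_k\colon D\to B(\ell_2)$ are weakly measurable and take contractions as values. The norm of $F$ in $N_k$ is the infimum of $\norm\xi_2$; it dominates $\norm F_2$. Put $N_{-1}=L^2(D)$. The $N_k$ are extended Haagerup tensor products in the sense of~\cite{ER}, but we prove the properties we need directly.

Let $\cF_k(L)$ be the set of sequences $(F_j)_{j\ge0}$ which have factorisations \eqref{eq:fact} with \emph{the same} $\alpha_0,\dots,\alpha_k$ and with $\norm{\xi_j}_2\le L$ for all~$j$.

\begin{lem}\label{lem:N}
\textup{(i)} The set $\cF_k(L)$ is convex, and compact for the product of the weak topologies of $L^2(D^{k+2})$. In particular, the closed balls of $N_k$ are convex and weakly compact in $L^2(D^{k+2})$.

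\textup{(ii)} For $0\le i\le k$, identifying the variables in positions $i$ and $i+1$ in \eqref{eq:fact} gives a well-defined linear contraction $d_i\colon N_k\to N_{k-1}$. On step functions it is restriction to the diagonal. The maps $d=\sum_i(-1)^id_i$ satisfy $d^2=0$.
\end{lem}

\begin{proof}
(i) To factorise a convex combination with weights $\tau$ and $1-\tau$, take direct sums and multiply the two outer factors by $\tau^{1/2}$ and $(1-\tau)^{1/2}$.

For compactness, suppose $F^m_j=\alpha_0^m\cdots\alpha^m_k\xi^m_j$ converges weakly to $F_j$ for each $j$ as $m\to\infty$; sequences suffice, by metrisability. Let $\mathcal H$ be an ultrapower of $\ell_2$ over $\NN$. For $g\in L^1(D)$, the operators $\int g\alpha^m_i$ induce an operator $\hat\alpha_i(g)$ on $\mathcal H$ (a functional if $i=0$) of norm at most $\norm g_1$. For $g\in L^2(D)$, the vectors $\int g\xi^m_j$ define $\hat\xi_j(g)\in\mathcal H$. The operator $\hat\xi_j$ has Hilbert--Schmidt norm at most~$L$.

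Restrict to a separable closed subspace that contains the ranges of all $\hat\xi_j$ and is invariant under all $\hat\alpha_i(g)$, $i\ge1$. There $\hat\alpha_i(g)=\int g\alpha_i$ for weakly measurable contraction-valued functions $\alpha_i$, and $\hat\xi_j(g)=\int g\xi_j$ with $\norm{\xi_j}_2\le L$. Testing against products of bounded functions of one variable shows that $F_j=\alpha_0\cdots\alpha_k\xi_j$.

(ii) We have $E_mF=(E_m\alpha_0)\cdots(E_m\alpha_k)(E_m\xi)$. By the martingale convergence theorem, applied to countably many vectors, $E_m\alpha_l\to\alpha_l$ strongly and $E_m\xi\to\xi$ in norm, almost everywhere. Thus $d_iF$ is the almost everywhere limit of the restrictions of the step functions $E_mF$ to the diagonal. So it is independent of the factorisation and linear in $F$. The other assertions are immediate from \eqref{eq:fact}.
\end{proof}

Let $\cS$ be a commutative monoid and $s\mapsto\gamma_s$ a homomorphism from $\cS$ into $C(D,\TT)$. Let $s$ act on $N_k$ as multiplication by $\gamma_s$ in the first variable; this action commutes with~$d$. We consider bounded maps $\cS^n\to B(L^2(D),N_k)$ as cochains, with the coboundary \eqref{eq:delta}. The cochains
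\[
U_k(s_1,\dots,s_k)f=\gamma_{s_1}(t_1)\cdots\gamma_{s_k}(t_k)f(z)\in N_k
\]
satisfy $dU_k=\delta U_{k-1}$ for $k\ge1$, and $dU_0$ is the identity of $L^2(D)$.

\begin{prop}\label{prop:descent}
Suppose the functions $\gamma_s$ separate the points of $D$, and let $n\ge0$. There is no bounded $C\colon\cS^n\to B(L^2(D),N_n)$ such that $\delta C=0$ and $dC=dU_n$.
\end{prop}

\begin{proof}
Suppose such a $C$ exists for some $n\ge1$. We use Johnson's averaging argument~\cite{Joh}. Choose an invariant mean on $\cS$ and put
\[
B(s_1,\dots,s_{n-1})f=\operatorname*{mean}_s\ \overline{\gamma_s(t_0)}\,C(s,s_1,\dots,s_{n-1})f ,
\]
the mean being taken weakly in $L^2(D^{n+2})$. By Lemma~\ref{lem:N}(i), $B$ is a bounded cochain with values in $N_n$. Multiply the identity $\delta C(s,s_1,\dots,s_n)f=0$ by $\overline{\gamma_s(t_0)}$ and take the mean over $s$. By invariance, the result is $C=\delta B$. Hence $C'=U_{n-1}-dB$, which takes values in $N_{n-1}$, satisfies
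\[
\delta C'=dU_n-dC=0,\qquad dC'=dU_{n-1}.
\]
By induction we may therefore assume that $n=0$.

In this case $C\colon L^2(D)\to N_0$ intertwines the actions of $\cS$, and $dC$ is the identity. For $g\in L^2(D)$, the formula $Tf=\int(Cf)(\cdot,z)g(z)\,dz$ defines a bounded operator $T\colon L^2(D)\to L^\infty(D)$. It commutes with multiplication by each $\gamma_s$, hence by each $\bar\gamma_s$, and hence by all of $C(D)$, by the Stone--Weierstrass theorem. For every cylinder $Z$ of measure $2^{-j}$ we obtain
\[
\norm{1_Z\,T1}_\infty=\norm{T1_Z}_\infty\le2^{-j/2}\norm T .
\]
Thus $T1=0$ for every $g$, and so $C1=0$. This contradicts $dC1=1$.
\end{proof}

\subsection{Transfer along a tree}
We can now prove the second lower bound.

\begin{theorem}\label{thm:infinite}
Let $A$ be a unital operator algebra. Suppose there is a constant $M$ such that, for every $h\in\NN$, some $M$-power bounded $b_h\in A$ satisfies $\Sigma(b_h)^{(h)}\neq\emptyset$. Then
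\[
\dgcb A=\dgmn A=\dg A=\infty .
\]
In particular, this holds if $A$ contains a contraction with uncountable peripheral spectrum.
\end{theorem}

\begin{proof}
For $j\ge0$, let $H_j$ be the column Hilbert space which is the direct sum of copies of $K$ indexed by the pairs $(\pi,v)\in\cR\times\{0,1\}^j$. The algebra $A$ acts on the copy $(\pi,v)$ through~$\pi$. Let $X$ be the $\ell_\infty$-sum of the modules $H_j$. Suppose that Lemma~\ref{lem:cocycle} provides a cocycle $c$ for $X$ in some degree $n\ge1$. We shall construct a cocycle that is forbidden by Proposition~\ref{prop:descent}.

Let $\cS$ be the additive monoid of finitely supported functions from the set of finite binary words to $\NN\cup\{0\}$. Let $\cS_j$ be the finite set of those $s\in\cS$ which are supported on words of length less than $j$ and take values at most~$j$. These sets increase to~$\cS$.

\smallskip
\emph{Step 1: the tree.} Fix $h\ge1$ and put $b=b_h$, $R=R(b)$. For all words $v$ of length $|v|\le h$ we choose points $x_v\in R_{h-|v|}$ and open neighbourhoods $O_v$ of $x_v$. For $|v|<h$ we also choose positive integers $k_v$. We use the notation
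\[
k(s)=\sum_{|v|<h}s(v)k_v,\qquad g_s=b^{k(s)}\qquad(s\in\cS).
\]
The coordinate of $X$ indexed by $(\pi_{x_v},v)$ is of type $x_v$ and is denoted by $v$. For $f\in L^2(D)$ and $j\le h$, let $\iota_jf\in H_j$ have the entry $2^{-j/2}(E_jf)(v)\,e$ in coordinate $v$ for each $|v|=j$, and no other non-zero entries. Thus $\norm{\iota_jf}\le\norm f_2$.

Start with any $x_\emptyset\in R_h$, which exists by Lemma~\ref{lem:lift}. Suppose the $x_v$ with $|v|\le j$, and the $k_v$ and $O_v$ with $|v|<j$, have been chosen. Then $\iota_j$ is determined, and so is $g_s$ for $s\in\cS_j$. The elements
\begin{equation}\label{eq:p}
p=c(g_{s_1},\dots,g_{s_n})\iota_jf,\qquad s_1,\dots,s_n\in\cS_j,\quad\norm f_2\le1,
\end{equation}
form a bounded subset of a finite-dimensional subspace of $P_n$. By continuity, we can choose the sets $O_v$ with $|v|=j$, each contained in that of its parent, so small that
\begin{align}
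\bigl|\lambda_w^{k(s)}-\lambda_{x_v}^{k(s)}\bigr|&\le1/h,\label{eq:small1}\\
2^{j/2}\bigl|[p](w_0,\dots,w_n;v)-[p](x_{v_0},\dots,x_{v_n};v)\bigr|&\le1/h\label{eq:small2}
\end{align}
for all words $v,v_0,\dots,v_n$ of length $j$, all $w\in O_v$ and $w_i\in O_{v_i}$, all $s\in\cS_j$, and all $p$ as in \eqref{eq:p}.

If $j<h$, choose $x_{v0},x_{v1}\in O_v\cap R_{h-j-1}$ at which $\lambda$ takes different values. Then choose $k_v$ with
\begin{equation}\label{eq:sep}
\bigl|\lambda_{x_{v0}}^{k_v}-\lambda_{x_{v1}}^{k_v}\bigr|\ge1 .
\end{equation}
This completes the construction. Note that $x_{t|h}\in O_{t|j}$ for all $t\in D$ and $j\le h$.

\smallskip
\emph{Step 2: a common factorisation.} For $p\in P_k$ and $j\le h$ define the step function
\[
\Phi^h_jp\,(t_0,\dots,t_k,z)=2^{j/2}[p](x_{t_0|h},\dots,x_{t_k|h};z|j),
\]
and put $\Phi_j^h=0$ for $j>h$. We claim that $(\Phi^h_jp)_j\in\cF_k(M\norm p)$.

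By Lemma~\ref{lem:N}(i) it suffices to consider a product $p=a_0\odot\dots\odot a_k\odot\zeta$ of finite matrices of norm at most one, where $\zeta$ is a column over $X$. Take
\[
\alpha_0(t)=M^{-1}\langle\pi_{x_{t|h}}(a_0)\,\cdot\,,\eta_{x_{t|h}}\rangle,\qquad\alpha_i(t)=\pi_{x_{t|h}}(a_i),\qquad\xi_j(z)=2^{j/2}M\zeta_{z|j},
\]
where $\zeta_v$ is the coordinate $v$ of $\zeta$. Only finitely many vectors occur, so these may be compressed to finite-dimensional subspaces. Since $H_j$ is a column space, $\norm{\xi_j}_2\le M$. This proves the claim.

For $\mathbf s=(s_1,\dots,s_n)\in\cS^n$ put
\[
F_j^h(\mathbf s)f=\Phi^h_j\bigl(c(g_{s_1},\dots,g_{s_n})\iota_jf\bigr),
\]
to be read as $0$ if $j>h$. For any signs $\varepsilon_l$, the vector $\sum_{l\le h}\varepsilon_l\iota_lf\in X$ has norm at most $\norm f_2$. Apply the claim to its image under $c(g_{s_1},\dots,g_{s_n})$, multiply the $j$-th term by $\varepsilon_j$, and average over the signs. By convexity,
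\begin{equation}\label{eq:joint}
\bigl(F^h_j(\mathbf s)f\bigr)_j\in\cF_n(L\norm f_2),\qquad L=M^{n+1}\norm c .
\end{equation}
The constant $L$ does not depend on $h$.

\smallskip
\emph{Step 3: the limit in $h$.} Fix a free ultrafilter $\cU$ on $\NN$. Put
\[
\gamma_s^h(t)=\lambda_{x_{t|h}}^{k(s)},\qquad\gamma^h_{s,j}(t)=\lambda_{x_{t|j}}^{k(s)},
\]
using the tree belonging to $h$. Let $s\in\cS_j$. By \eqref{eq:small1}, both functions converge uniformly, as $h\to\cU$, to the same step function $\gamma_s$ of level~$j$. The map $s\mapsto\gamma_s$ is a homomorphism into $C(D,\TT)$. By \eqref{eq:sep}, the function belonging to the indicator of the word $v$ separates the cylinders of $v0$ and $v1$. Hence the $\gamma_s$ separate the points of~$D$.

Let $F_j(\mathbf s)f$ be the weak limit of $F_j^h(\mathbf s)f$ as $h\to\cU$. It is linear in $f$, and by Lemma~\ref{lem:N}(i) it still satisfies \eqref{eq:joint}. We have
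\[
\Phi^h_j(g_sp)=\gamma^h_s(t_0)\Phi^h_jp,\qquad g_s\iota_jf=\iota_j(\gamma^h_{s,j}f).
\]
Applying $\Phi^h_j$ to $\delta c(g_{s_1},\dots,g_{s_{n+1}})\iota_jf=0$ and passing to the limit therefore gives
\begin{equation}\label{eq:cocj}
\delta F_j(s_1,\dots,s_{n+1})=0\qquad(s_1,\dots,s_{n+1}\in\cS_j).
\end{equation}

Now let $\mathbf s\in\cS_j^n$ and $\norm f_2\le1$, and let $p$ be as in \eqref{eq:p}. By \eqref{eq:small2}, $F^h_j(\mathbf s)f=\Phi_j^hp$ is uniformly within $1/h$ of a step function of level~$j$. So it converges uniformly to $F_j(\mathbf s)f$, which is a step function, and $dF^h_j(\mathbf s)f$ converges uniformly to $dF_j(\mathbf s)f$.

By \eqref{eq:faces}, $d_i\Phi^h_jp=\Phi^h_jd_ip$ for $i<n$. The functions $d_n\Phi^h_jp$ and $\Phi^h_jd_np$ differ only in that one argument of $[p]$ is $x_{z|h}$ in the first and $x_{z|j}$ in the second. By \eqref{eq:small2} they are within $2/h$ of each other. Finally, $dp=du_n(g_{s_1},\dots,g_{s_n})\iota_jf$. Since $\pi_w(g_s)e=\lambda_w^{k(s)}e$ and $\langle e,\eta_w\rangle=1$ for all $w\in R$, the function $\Phi^h_jdp$ converges uniformly to $dU_n(\mathbf s)E_jf$. Altogether,
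\begin{equation}\label{eq:dj}
dF_j(\mathbf s)f=dU_n(\mathbf s)E_jf\qquad(\mathbf s\in\cS_j^n).
\end{equation}

\smallskip
\emph{Step 4: the limit in $j$.} Let $C(\mathbf s)f$ be the weak limit of $F_j(\mathbf s)f$ as $j\to\cU$. Then $C$ is a bounded cochain with values in $N_n$, and $\delta C=0$ by \eqref{eq:cocj}.

The map $d$ is not weakly continuous on $N_n$, and this is where the common factorisation is needed. Fix $\mathbf s$ and $f$, and write $F_j(\mathbf s)f=\alpha_0\cdots\alpha_n\xi_j$ with $(\xi_j)$ bounded in $L^2(D;\ell_2)$. For these fixed $\alpha_i$, both $\xi\mapsto\alpha_0\cdots\alpha_n\xi$ and $\xi\mapsto d(\alpha_0\cdots\alpha_n\xi)$ are bounded linear maps between Hilbert spaces. Passing to the weak limit of the $\xi_j$ and using \eqref{eq:dj}, we obtain
\[
dC(\mathbf s)f=\lim_{j\to\cU}dF_j(\mathbf s)f=\lim_{j\to\cU}dU_n(\mathbf s)E_jf=dU_n(\mathbf s)f .
\]
This contradicts Proposition~\ref{prop:descent}.
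\end{proof}

\section{$C^*$-Algebras with Finite Global Dimension}\label{sec:main}

We now state the main theorem.

\begin{theorem}\label{thm:main}
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(i)] $\dgcb A\le1$ if and only if $A$ is classically semisimple, and then $\dgcb A=0$.
\item[(ii)] If $A$ does not have finite height, then $\dgcb A=\infty$.
\item[(iii)] If $A$ is separable, infinite dimensional and of finite height, then $\dgcb A=2$.
\end{enumerate}
\end{theorem}

\begin{cor}
A separable unital $C^*$-algebra has completely bounded global dimension $0$, $2$ or~$\infty$. The dimension is finite if and only if the algebra has finite height.
\end{cor}

An infinite-dimensional unital $C^*$-algebra contains a unitary with infinite spectrum. So (i) follows from Theorem~\ref{thm:two} and \cite[Theorem~5.3]{MR}. The other two assertions each need a lemma.

\begin{lem}\label{lem:height}
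If the unital $C^*$-algebra $A$ does not have finite height, then for every $h$ it contains a unitary $u$ with $\sigma(u)^{(h)}\neq\emptyset$.
\end{lem}

\begin{proof}
It suffices to find a selfadjoint element with this property, so we may assume that every selfadjoint element has countable spectrum. Put $I_0=0$. Let $I_{k+1}/I_k$ be the closed ideal of $A/I_k$ generated by the projections $q$ with $q(A/I_k)q=\CC q$. This ideal is a $c_0$-sum of algebras of compact operators, so $1\notin I_k$ for all $k$. We prove by induction on $k$ that, for every projection $p\notin I_k$, there is $0\le a\le p$ such that $0$ lies in the $k$-th derived set of the spectrum of $a$ in $pAp$.

For $k=0$ take $a=0$. Let $p\notin I_{k+1}$. Then the image of $pAp$ in $A/I_k$ is infinite dimensional, so some selfadjoint $a'\in pAp$ has an image with infinite spectrum. The spectrum of $a'$ is countable and thus totally disconnected. It therefore contains infinitely many disjoint clopen sets that meet the spectrum of the image. The corresponding spectral projections $p_1,p_2,\dots\le p$ are orthogonal and do not belong to $I_k$. Choose $a_m\in p_mAp_m$ by the induction hypothesis and put $a=\sum_m2^{-m-1}(p_m+a_m)$. Each $2^{-m-1}$ lies in the $k$-th derived set of the spectrum of $a$, so $0$ lies in the next one.
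\end{proof}

The next lemma rests on the biprojectivity of $c_0$-sums of algebras of compact operators for the Haagerup tensor product; compare \cite{Pau} and~\cite{Ar02}.

\begin{lem}\label{lem:upper}
Let $A$ be a unital $C^*$-algebra with a series \eqref{eq:series}. Suppose that each $I_{k-1}$ is the range of a completely bounded projection on $I_k$, and that each factor has projective dimension at most $m$, both as a left and as a right operator $A$-module. Then $\dgcb A\le2m$.
\end{lem}

\begin{proof}
We work with operator $A$-bimodules and their relative exact structure, in which the projectives are the retracts of the bimodules $A\otimes_hE\otimes_hA$. Let $B=\bigoplus_l\mathcal K(H_l)$ be a factor. The Haagerup tensor product of a left and a right projective resolution of $B$ is a projective bimodule resolution of $B\otimes_hB$ of length at most $2m$.

Choose matrix units $e^l_{ij}$ for $\mathcal K(H_l)$ and put
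\[
\Delta(a)=\sum_{l,i}ae^l_{i1}\otimes e^l_{1i}\qquad(a\in B).
\]
A finite partial sum has Haagerup norm at most $\norm{\sum ae^l_{ii}a^*}^{1/2}$, and the same estimate holds for matrices. So the series converges and defines a complete contraction $B\to B\otimes_hB$. As $\Delta(e^l_{ij})=e^l_{i1}\otimes e^l_{1j}$, it is a $B$-bimodule map, hence an $A$-bimodule map, and it is a section of the multiplication. Thus $B$ is a retract of $B\otimes_hB$ and has bimodule dimension at most $2m$.

By the horseshoe lemma \cite[Section~12]{Bu}, $A$ has a projective bimodule resolution of length at most $2m$. All its terms, and $A$ itself, are projective as right modules, so it splits as a complex of right modules. Applying the module Haagerup tensor product $-\otimes_{hA}X$ gives a projective resolution of any operator module $X$, of length at most $2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}]
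Assertion (ii) follows from Lemma~\ref{lem:height} and Theorem~\ref{thm:infinite} with $M=1$.

Let $A$ be separable with a series \eqref{eq:series}. A closed ideal $I$ of $A$ contains positive elements $v_r$ such that the partial sums of $\sum_rv_r^2$ form a contractive approximate identity. The map $a\mapsto\sum_rav_r\otimes v_r$ is a completely contractive left module section of the multiplication $A\otimes_hI\to I$. So $I$ is projective as a left module and, symmetrically, as a right module.

Each factor $I_k/I_{k-1}$ is separable and nuclear. By the Choi--Effros theorem~\cite{CE}, the quotient map onto it has a completely positive contractive section. Hence $0\to I_{k-1}\to I_k\to I_k/I_{k-1}\to0$ is admissible, and Lemma~\ref{lem:upper} applies with $m=1$. Together with (i), this proves (iii).
\end{proof}

Since the lower bounds hold in all three categories, we also obtain the following.

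\begin{cor}\label{cor:banach}
Every infinite-dimensional unital $C^*$-algebra satisfies $\dg A\ge2$ and $\dgmn A\ge2$. All three global dimensions are infinite for $C[0,1]$, for the disc algebra, for $H^\infty$, for infinite-dimensional von Neumann algebras, for infinite-dimensional simple unital $C^*$-algebras, and for every unital operator algebra containing a non-unitary isometry.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:two}. An infinite-dimensional simple unital $C^*$-algebra does not have finite height, so Lemma~\ref{lem:height} applies. Each of the other algebras contains a contraction with peripheral spectrum $\TT$. Now use Theorem~\ref{thm:infinite}.
\end{proof}

\begin{cor}\label{cor:uniform}
Let $A$ be a separable uniform algebra with character space $\Omega$. Then $\dgcb A=\dg A$. The common value is $0$ if $\Omega$ is finite, $2$ if $\Omega$ is infinite and $\Omega^{(h)}=\emptyset$ for some $h\in\NN$, and $\infty$ otherwise.
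\end{cor}

\begin{proof}
We use the following facts from \cite[Chapter~II]{Gam}. The peak points form a $G_\delta$-set $P\subseteq\Omega$, and every character has a representing measure carried by~$P$. A measure annihilating $A$ has no atom in $P$. If all annihilating measures vanish on all Borel subsets of a compact set $Z$, then every function in $C(Z)$ extends to an element of $A$ of the same norm (Bishop's theorem).

If $P$ is uncountable, it contains a Cantor set, and hence a countable compact set $Z$ with $Z^{(h)}\ne\emptyset$ for all $h\in\NN$. An embedding of $Z$ in $\TT$ extends to a contraction in $A$, and Theorem~\ref{thm:infinite} applies.

If $P$ is countable, each character $\chi$ has a representing measure with an atom at some $p\in P$. For $f$ peaking at $p$, the numbers $\chi(f)^k$ converge to the mass of that atom, so $\chi(f)=1$ and $\chi=p$. Thus $\Omega=P$, there are no non-zero annihilating measures, and $A=C(\Omega)$. The result now follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:height} and Theorem~\ref{thm:infinite}, together with the known value of $\dg C(\Omega)$ in the case of finite height~\cite{Tab}.
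\end{proof}

Separability cannot be omitted from Theorem~\ref{thm:main}(iii). Products of the following kind were used by Krichevets for Banach modules, and the counting argument is that of Kuratowski and Sierpi\'nski.

\begin{example}
For $1\le i\le n$, let $\Gamma_i$ be a discrete set of cardinality $\aleph_{i-1}$ and $\Gamma_i^+$ its one-point compactification. The algebra $A=C(\prod_i\Gamma^+_i)$ has finite height, and we claim that $n\le\dgcb A\le2n$.

For $S\subseteq[n]=\{1,\dots,n\}$, let $I_S$ be the ideal of functions that vanish wherever some coordinate in $S$ is infinite. It is the $c_0$-sum of ideals $Ap$ with orthogonal projections $p$, and $a\mapsto\sum_pap\otimes p$ shows that it is projective. The minimal tensor product of the linearly split resolutions $0\to c_0(\Gamma_i)\to C(\Gamma^+_i)\to\CC\to0$ is a projective resolution, with $k$-th term $\bigoplus_{|S|=k}I_S$, of the module $\CC$ at the point $(\infty,\dots,\infty)$.

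In the same way, for $T\subseteq[n]$, the module $c_0(\prod_{i\in T}\Gamma_i)$, with the remaining coordinates at infinity, has left and right dimension at most $n$. Filtering $A$ by the number of infinite coordinates gives a series of complemented ideals whose factors are finite sums of these modules. So $\dgcb A\le2n$ by Lemma~\ref{lem:upper}.

If $\CC$ had dimension less than $n$, the map $I_{[n]}\to\bigoplus_iI_{[n]\setminus\{i\}}$ would have a left inverse. A module map $I_{[n]\setminus\{i\}}\to I_{[n]}$ is multiplication by a function $m_i$ on $\prod_l\Gamma_l$ that tends to zero along every line in the $i$-th direction. We would obtain such functions with $\sum_im_i=1$. The sets $Z_i=\{|m_i|\ge1/n\}$ would then cover $\prod_l\Gamma_l$, and $Z_i$ would be finite on every line in the $i$-th direction. By cardinality, some $t_n\in\Gamma_n$ is not the last coordinate of any point of $Z_n$. Within that slice choose $t_{n-1}$ to avoid $Z_{n-1}$, and so on. The resulting point lies in no $Z_i$, a contradiction.
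\end{example}

We finish with injective modules. If there were enough of them, they would give the same global dimension as the projective ones. The next result shows that this fails for every infinite-dimensional unital $C^*$-algebra. Consequently, the supremum of the relative injective dimensions of the operator modules over a unital $C^*$-algebra is $0$ if the algebra is finite dimensional and $\infty$ otherwise.

\begin{prop}\label{prop:inj}
Suppose the unital operator algebra $A$ contains a power bounded element with infinite peripheral spectrum. Then some operator $A$-module has no admissible embedding into a relatively injective operator module.
\end{prop}

\begin{proof}
We keep $b$, $M$, $o$, $J$, $\zeta^j$ and the module $X$ of \eqref{eq:X}. Let $E$ be the operator space $\ell_1$-sum of uncountably many copies, indexed by $r$, of $\{f\in\ell_\infty(J):\lim_jf(j)=0\}$. Let $Y=CB(K_c^*,E)$, with $A$ acting through $\pi_o$. This is an operator module: if $E\subseteq B(H)$, then $Y$ is a submodule of $B(H,K\otimes H)$.

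A bounded null family $\zeta=(\zeta_j)$ in $K$ defines $\kappa_r\zeta\in Y$, which sends $\phi\in K_c^*$ to $(\phi(\zeta_j))_j$ in the $r$-th summand. For $y\in Y$, let $\tau_{r,j}(y)$ be the $(r,j)$-entry of the value of $y$ at $\langle\cdot,e\rangle$. Then $\tau_{r,j}(\kappa_r\zeta^j)=1$ and $\lim_j\tau_{r,j}(y)=0$. Also $\sum_r|\tau_{r,j_r}(y)|\le\norm y$ for any choice of the $j_r$.

Suppose $Y$ is a submodule of a relatively injective module $I$ and $\varrho\colon I\to Y$ is a completely bounded projection. On the kernel of $d\colon A\otimes_hX\to X$, the map $a\otimes\zeta\mapsto(\pi_o(a)\zeta_j)_j$ takes null families as values. Its composition with $\kappa_r$ is a completely bounded module map into $Y$. By injectivity, it extends to a module map $A\otimes_hX\to I$, which has the form $a\otimes\zeta\mapsto aT_r\zeta$. Evaluating at $b\otimes\zeta^j-1\otimes b\zeta^j$ gives
\[
(b-\lambda_j)T_r\zeta^j=(\lambda_o-\lambda_j)\kappa_r\zeta^j=(b-\lambda_j)\kappa_r\zeta^j .
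\]
So $v_{r,j}=\kappa_r\zeta^j-T_r\zeta^j$ satisfies $bv_{r,j}=\lambda_jv_{r,j}$.

There are infinitely many indices, say $r=1,2,\dots$, for which the norms $\norm{T_r}$ have a common bound. Apply Lemma~\ref{lem:phillips} to the functionals $f\mapsto\tau_{r,j}\varrho T_r(fe)$. We can choose $j_r$ such that the $\lambda_{j_r}$ are distinct and $v_r=v_{r,j_r}$ satisfies $|\tau_{r,j_r}(\varrho v_r)|\ge1/2$. Averaging over signs shows that, for each $N$, some choice of signs satisfies
\[
\norm\varrho\,\Bigl\lVert\sum_{r\le N}\varepsilon_rv_r\Bigr\rVert\ge N/2 .
\]

On the other hand, by the Christensen--Effros--Sinclair theorem \cite[Theorem~3.3.1]{BLM}, we may regard $I$ as a space of Hilbert space operators on which $A$ acts by composition with a contractive representation. For a unit vector $\theta$ and every $k$ we have
\[
\Bigl\lVert\sum_{r\le N}\varepsilon_rv_r\theta\Bigr\rVert^2=\Bigl\lVert b^k\sum_{r\le N}\bar\lambda_{j_r}^k\varepsilon_rv_r\theta\Bigr\rVert^2\le M^2\Bigl\lVert\sum_{r\le N}\bar\lambda_{j_r}^k\varepsilon_rv_r\theta\Bigr\rVert^2 .
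\]
The Ces\`aro limit in $k$ of the right-hand side is $M^2\sum_{r\le N}\norm{v_r\theta}^2$. As the $v_r$ are bounded, $\norm{\sum_{r\le N}\varepsilon_rv_r}=O(\sqrt N)$, which is a contradiction for large~$N$.
\end{proof}

\begin{remark}\label{rem:limits}
Theorem~\ref{thm:main}(i) does not extend to all unital operator algebras, since the upper triangular $2\times2$ matrices have dimension one. We have not been able to decide whether it extends to all those with zero Jacobson radical. By Theorem~\ref{thm:two}, every power bounded element of a counterexample would have finite peripheral spectrum. We also leave open the exact dimension of a non-separable $C^*$-algebra of finite height.
\end{remark}

\end{document}
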